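\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Gsh}{\Gamma_{\mathrm{shock}}}
\newcommand{\Gso}{\Gamma_{\mathrm{sonic}}}
\newcommand{\Gw}{\Gamma_{\mathrm{wedge}}}
\newcommand{\MC}{\mathcal C}
\newcommand{\MD}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of the Loss of Regularity in Shock Reflection by a Non-symmetric Wedge for Potential Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J.~Hu proved that the potential flow equation has no regular solution for the reflection of a plane shock by a nearly flat wedge whose axis is tilted against the incoming flow. We give a short, self-contained proof of this theorem.

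We compare the solution with its mirror image across the line of the incoming flow, instead of the axis of the wedge. This comparison has no error terms, and it shows that the transverse velocity is nonnegative on that line. An energy estimate for the flow angle shows that this is impossible near the corner.
\end{abstract}

\section{Introduction}

Chen and Feldman constructed global solutions of the regular shock reflection problem for potential flow past a wedge that is symmetric about the direction of the incoming flow. They treated nearly flat wedges in \cite{CF} and a much larger range of angles in \cite{CFbook}. Hu \cite{Hu} showed that solutions of this kind cease to exist as soon as a nearly flat wedge is tilted. Here we prove Hu's theorem in a shorter way. From elliptic theory we use only the strong maximum principle, Hopf's boundary lemma and the analyticity of solutions.

This section sets up the problem, states the theorem, and relates the proof to earlier work.

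\subsection{The Potential Flow Equation}

Let $x=(\xi,\eta)$ be the self-similar variable, $\phi$ the potential, $\rho$ the density and $c$ the sonic speed. With $\gamma>1$, put
\[
U=(u,v)=\nabla\phi,\quad \varphi=\phi-\tfrac12|x|^2,\quad p=\nabla\varphi=U-x,\quad h=\rho^{\gamma-1},\quad c^2=(\gamma-1)h .
\]
The Bernoulli law and the conservation of mass are
\begin{equation}\label{eq:div}
h+\varphi+\tfrac12|p|^2=h_0:=\rho_0^{\gamma-1},\qquad \dv(\rho p)+2\rho=0 .
\end{equation}
For smooth solutions they give $\nabla h=-D^2\phi\,p$ and
\begin{equation}\label{eq:nondiv}
A:D^2\phi=0,\qquad A=c^2I-p\otimes p .
\end{equation}
This equation is elliptic where $|p|<c$.

We choose coordinates in which the incoming flow is horizontal. The incident shock is the line $\xi=X>0$. Ahead of it the gas is at rest, with $\phi=0$ and density $\rho_0$. Behind it is State(I), with density $\rho_1>\rho_0$, velocity $U_1=(u_1,0)$, $u_1>0$, and potential $\phi_1=u_1(\xi-X)$. The subscript $1$ always refers to this state.

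For $0<\delta\le\sigma$ let $\omega_\pm=\sigma\pm\delta$. The wedge is
\[
W=\{\xi>g(\eta)\},\qquad g(\eta)=|\eta|\tan\omega_\pm\ \text{ for }\pm\eta\ge0 .
\]
Its corner $\MC$ is the origin, its vertex angle is $\pi-2\sigma$, and its axis makes the angle $\delta$ with $U_1$. The two walls have tangents $T_\pm=(\sin\omega_\pm,\pm\cos\omega_\pm)$ and normals $n_\pm=(\cos\omega_\pm,\mp\sin\omega_\pm)$. Thus $\overline W=\{x\cdot n_+\ge0,\ x\cdot n_-\ge0\}$.

\subsection{Shock Conditions and Uniform States}

Along a shock between State(I) and gas of density $\rho>\rho_1$, one requires
\begin{equation}\label{eq:RH}
\phi=\phi_1,\qquad \rho p-\rho_1p_1\ \text{ is tangent to the shock}.
\end{equation}
By the Bernoulli law $U\ne U_1$ there, so we may define
\[
q=|U_1-U|,\qquad \nu=(U_1-U)/q,\qquad d=(U_1-x)\cdot\nu .
\]
The vector $\nu$ is normal to the shock. We have $h-h_1=qd-q^2/2$ and $\rho_1d=\rho(d-q)$, that is,
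\begin{equation}\label{eq:qd}
q=\Big(1-\frac{\rho_1}{\rho}\Big)d,\qquad d^2=\frac{2(h-h_1)}{1-\rho_1^2/\rho^2}.
\end{equation}
As a function of $y=\rho_1^2/\rho^2$, $h$ is decreasing and strictly convex, and $-d^2/2$ is the slope of its chord over $[y,1]$. Hence $d$ and $q$ have positive derivatives with respect to $\rho$, and $(d-q)^2=yd^2<-2y\,h'(y)=c^2$. In particular, given $\phi=\phi_1$, the shock condition can be written as
\begin{equation}\label{eq:polar}
U=U_1-\hat q(d)\,\nu ,
\end{equation}
where $\hat q$ is a fixed smooth function from $(c_1,\infty)$ onto $(0,\infty)$ with $\hat q'>0$.

In the normal reflection, $U=0$ behind a shock $\xi=-Z$, so $q=u_1$ and $d=u_1+Z$. Marking the values of this state with a bar, we get
\begin{equation}\label{eq:normal}
0<Z<\bar c,\qquad (\bar\rho-\rho_1)Z=\rho_1u_1,\qquad \bar h-h_1-\tfrac12u_1^2=u_1Z .
\end{equation}
We put $Y=\sqrt{\bar c^2-Z^2}$.

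Next consider the regular reflection at a wall with direction $(\sin\omega,\cos\omega)$, where $\omega$ is small; cf.\ \cite[Section 3]{CF}. The uniform state behind the reflected shock slips along the wall, and its potential vanishes where the wall meets the incident shock. So the potential has the form
\[
\phi^\omega=m\,(\xi\sin^2\omega+\eta\sin\omega\cos\omega-X).
\]
On the straight shock $\{\phi^\omega=\phi_1\}$ we have
\[
q^2=u_1^2+(m^2-2mu_1)\sin^2\omega,\qquad qd=u_1^2-mu_1\sin^2\omega+(m-u_1)X .
\]
At $\omega=0$ the equation $\hat q(d)-q=0$ has the root $m_0=u_1(1+Z/X)$, which is the normal reflection. The $m$-derivative of the left side there is $\hat q'X/u_1>0$. So the equation determines a smooth even function $m(\omega)$ near $m_0$. The velocity $U^\omega$ and the sonic speed $c^\omega$ are smooth in $\omega$, and on bounded sets
\begin{equation}\label{eq:domega}
\partial_\omega\phi^\omega=m_0\eta+O(|\omega|).
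\end{equation}

State(II$_+$) and State(II$_-$) have the potentials $\phi_2^+=\phi^{\omega_+}$ and $\phi_2^-(\xi,\eta)=\phi^{\omega_-}(\xi,-\eta)$. Their velocities
\[
U_2^\pm=(u_2^\pm,v_2^\pm)=m(\omega_\pm)\sin\omega_\pm\,T_\pm
\]
lie in $\overline W$, are $O(\sigma)$, and satisfy $v_2^-\le0<v_2^+$. The sonic circle $|x-U_2^\pm|=c^{\omega_\pm}$ meets the corresponding straight shock at a point $J^\pm=(-Z,\pm Y)+O(\sigma)$.

\subsection{Notations}

We write $\Gso^\pm$ for the short arc of the sonic circle from $J^\pm$ to the corresponding wall, and $\Gw^\pm$ for the segment of that wall between the arc and $\MC$. Without a sign, the symbols denote the unions. The curved shock $\Gsh$ joins $J^-$ to $J^+$. These five arcs, taken without their endpoints, bound a Jordan domain $\Omega$ outside $W$. We put $\Omega'=\Omega\cup\Gsh\cup\Gw$. On $\Gw^\pm$, the vectors $T$ and $n$ mean $T_\pm$ and $n_\pm$, so $n$ is the outer normal of $\Omega$.

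The constants $C_p$, the constants implied by $O(\cdot)$, and the meaning of ``$\sigma$ small'' depend only on $\rho_0,\rho_1,u_1,\gamma$. Constants $C$ may depend on the solution. We write $(a,b)^\perp=(-b,a)$, and $\|\cdot\|$ is the $L^2$ norm.

Near $\MC$ we use polar coordinates $(r,\theta)$ and a small radius $r_0$. For $0<s<r_0/4$, let $\zeta_s$ be a smooth radial cutoff which is supported in $s<r<r_0$, equals $1$ for $2s\le r\le r_0/2$, and satisfies $0\le\zeta_s\le1$ and $|\nabla\zeta_s|\le C/r$. Since the dimension is two, $\|\nabla\zeta_s\|$ stays bounded as $s\to0$.

\subsection{Regular Solutions and the Main Theorem}

\begin{definition}\label{def}
A regular solution is a function $\phi\in C^3(\Omega')\cap C^1(\overline\Omega\setminus\MC)\cap \mathrm{Lip}(\overline\Omega)$ with the following properties.
\begin{description}
\item[Equation] \eqref{eq:div}, or equivalently \eqref{eq:nondiv}, holds in $\Omega$.
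\item[Subsonicity] $|p|<c$ in $\Omega'$.
\item[Sonic arcs] $\phi=\phi_2^\pm$ and $U=U_2^\pm$ on $\Gso^\pm$.
\item[Shock] \eqref{eq:RH} holds on $\Gsh$, which is $C^1$ up to its ends and nowhere tangent to $U_1$.
\item[Slip] $U\cdot n=0$ on $\Gw$.
\item[Admissibility] $\rho>\rho_1$ in $\overline\Omega\setminus\MC$.
\end{description}
\end{definition}

Up to a rotation of coordinates, this is Definition 1 of \cite{Hu}, except that subsonicity and admissibility are imposed there at $\MC$ as well. We do not need them at that point.

\begin{theorem}[Main Theorem]\label{main}
There is $\epsilon_T>0$, depending only on $\rho_0,\rho_1,u_1,\gamma$, such that no regular solution exists when $0<\delta\le\sigma<\epsilon_T$.
\end{theorem}

\subsection{Earlier Work and Structure of the Paper}

The proof in \cite{Hu} reflects the solution across the axis of the wedge. That reflection moves State(I), which causes errors of size $\delta$ at the free boundary. To control them, Hu uses the convexity of the shock, $C^{2,\alpha}$ estimates, two integral estimates, Moser iteration, a boundary Krylov--Safonov estimate, a hodograph transformation and barriers at the corner. We reflect across the line $\eta=0$, which preserves State(I). The wall moves instead, but the resulting term has a good sign, and none of these tools is needed.

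Section \ref{sec:basic} proves the basic properties of a regular solution. Propositions \ref{p:small}--\ref{p:G} are due to Hu \cite[Sections 2.3--2.5]{Hu}, as are the auxiliary functions $S$ and $G$ and the two-point argument on the shock. We reprove them with a single lemma. Maximum principles of this type also appear in \cite{EL,CFbook}. Continuity of the velocity at a corner was proved in \cite{CFHX} under uniform ellipticity. We obtain it from an energy argument in the tradition of \cite{Ni}.

Section \ref{sec:sonic} compares the solution with its mirror image near the sonic arcs. Section \ref{sec:anti} extends the comparison to the subsonic region and derives the contradiction. The integral identity used there comes from \cite{CFcomp}, and Hu was the one to apply it to a reflected solution. Comparison with a mirror image is classical \cite{Se}, and Elling \cite{El} used reflection across the flow axis to exclude steady flows around symmetric bodies with corners. The new steps are the choice of mirror for the tilted wedge, the exact inequality it gives (Proposition \ref{p:order}), and the use of the flow angle at the corner. The appendix contains the linear lemma needed for this last step.

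\section{Basic Properties of Regular Solutions}\label{sec:basic}

From now on $\sigma$ is small and $\phi$ is a regular solution. After a maximum principle, we show that
\begin{itemize}
\item the velocity vanishes at the corner and is $O(\sigma)$ everywhere;
\item the velocity takes its values in $\overline W$;
\item a function $G$, which vanishes on the shock, is nonnegative in $\Omega$.
\end{itemize}

\subsection{A Maximum Principle}

For a unit vector $e$, the vector $D^2\phi\,e$ gives two entries of $D^2\phi$ in the frame $(e,e^\perp)$, and \eqref{eq:nondiv} gives the third. Hence
\begin{equation}\label{eq:column}
|D^2\phi|\le C|D^2\phi\,e|
\end{equation}
on any subset of $\Omega'$ where $|p|/c$ stays away from $1$. The slip condition and its tangential derivative give
\begin{equation}\label{eq:wall}
p\cdot n=0,\qquad \phi_{nT}=0\qquad\text{on }\Gw .
\end{equation}
If $F(U,h)$ is a smooth function, evaluated along the solution, then
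\[
\nabla F=D^2\phi\,V,\qquad V:=F_U-F_h\,p .
\]

\begin{lemma}\label{l:max}
Suppose that $F$ has a local extremum relative to $\overline\Omega$ at $P\in\Omega'$, and that $V(P)\neq0$. Then $P\in\partial\Omega$, and $\nabla F(P)$ is a nonzero normal vector. If $P\in\Gw$, then $V(P)$ is normal to the wall.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:nondiv} gives $A:D^2(\partial_i\phi)=-\partial_iA:D^2\phi$. Together with \eqref{eq:column}, this shows that near $P$
\[
|A:D^2F|\le C|D^2\phi|\le C|\nabla F| .
\]
So $A:D^2F+b\cdot\nabla F=0$ near $P$ for some bounded $b$.

A $C^3$ solution of an analytic elliptic equation is analytic \cite{Mo}. If $F$ were constant near $P$, then $D^2\phi$ would vanish on an open set, and hence in all of $\Omega$. This contradicts $U_2^+\ne U_2^-$. Also, $\Gsh$ is $C^2$, because its normal $\nu$ is $C^1$. The strong maximum principle and Hopf's lemma \cite[Theorem 3.5, Lemma 3.4]{GT} now give the first assertion.

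If $P\in\Gw$, then $0=F_T=(V\cdot T)\phi_{TT}$ at $P$ by \eqref{eq:wall}. Here $\phi_{TT}\ne0$, since otherwise $D^2\phi\,T=0$, and so $\nabla F=0$ by \eqref{eq:column}. Thus $V\cdot T=0$.
\end{proof}

\subsection{The Velocity at the Corner}

We show that $U\to0$ at $\MC$. Put $N=-\det D^2\phi$ and $\mu=1-|p|^2/c^2\in(0,1]$. In an orthonormal frame $(e,e')$ with $p=|p|e$, equation \eqref{eq:nondiv} reads $\phi_{e'e'}=-\mu\phi_{ee}$. Hence $N=\phi_{ee'}^2+\mu\phi_{ee}^2\geq0$, and
\begin{equation}\label{eq:N}
|D^2\phi\,p^\perp|\le|p|\sqrt N,\qquad \mu|D^2\phi|^2\le2N .
\end{equation}

Let $K=1+\sqrt N$ and $B=(\Delta\phi\,I-D^2\phi)p+U$. The matrix in parentheses is the cofactor matrix of $D^2\phi$, whose rows are divergence free. Therefore $\dv B=-2N$. Moreover $B\cdot n=0$ on $\Gw$ by \eqref{eq:wall}. Since $U$ is bounded, \eqref{eq:N} gives $|B|\le|D^2\phi\,p^\perp|+|U|\le CK$. Thus
\[
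\int_\Omega\zeta_s^2N=\int_\Omega\zeta_s\nabla\zeta_s\cdot B\le C\|\zeta_sK\|\,\|\nabla\zeta_s\| .
\]
As $K^2\le2+2N$, it follows that $\|\zeta_sK\|$ is bounded as $s\to0$. So $K\in L^2$ near $\MC$.

Let $\Sigma_r=\overline\Omega\cap\{|x|=r\}$ and $\epsilon(r)=\int_{\Sigma_r}K$. The function $\epsilon(r)^2/r\le2\pi\int_{\Sigma_r}K^2$ is integrable near $r=0$. Hence $\epsilon(r_j)\to0$ along some sequence $r_j\downarrow0$.

Let a dot denote the derivative with respect to arclength on $\Sigma_{r_j}$. From $\nabla p=D^2\phi-I$, \eqref{eq:N} and $c>c_1$ we get
\[
|p^\perp\cdot\dot p|\le K|p|\quad\text{everywhere},\qquad |\dot p|\le2K\quad\text{where }|p|\le c_1/2 .
\]
At the two ends of the arc, $p$ is parallel to $T_+$ and to $T_-$. So either $p$ vanishes somewhere on the arc, or its direction turns by at least $2\sigma$. In both cases the first inequality gives $\min_{\Sigma_{r_j}}|p|\le\epsilon(r_j)/(2\sigma)$. For large $j$, the second inequality then gives
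\[
\max_{\Sigma_{r_j}}|p|\le\frac{\epsilon(r_j)}{2\sigma}+2\epsilon(r_j)\longrightarrow0 .
\]

Finally take $F=|U|^2$, for which $V=2U$ is tangent to the walls. By Lemma \ref{l:max}, $|U|$ has no positive local maximum in $\Omega\cup\Gw$. So between $\Sigma_{r_{j+1}}$ and $\Sigma_{r_j}$ it is bounded by its maximum on these two arcs. We have proved:

\begin{proposition}\label{p:corner}
$U$ and $h$ extend continuously to $\overline\Omega$, with $U(\MC)=0$.
\end{proposition}

\subsection{Bounds for the Velocity and the Shock}

The first component of $\nu$ is positive at $J^\pm$, and it does not vanish on $\Gsh$ by Definition \ref{def}. So $u<u_1$ on $\overline{\Gsh}$, and the shock is a graph $\xi=f(\eta)$.

Apply Lemma \ref{l:max} to $F=u$. An extremum of $u$ over $\overline\Omega$ lies on the shock, on a sonic arc, at $\MC$, or on a vertical wall. In the last two cases $u=0$. Hence
\begin{equation}\label{eq:u}
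u<u_1\ \text{ in }\overline\Omega,\qquad \max_{\overline\Omega}|u|=\max_{\overline{\Gsh}}|u| .
\end{equation}

Now take $F=S:=v/(u_1-u)$, which equals $f'$ on the shock. Here $V$ is nonzero and orthogonal to $U_1-U$. It is not normal to a wall, because $(U_1-U)\cdot n=U_1\cdot n\neq0$ there. So $S$ has no extremum in $\Omega\cup\Gw$.

At an extremum of $S$ on $\Gsh$, the derivative of $\nu$ along the shock vanishes. Then the derivative of $d=(U_1-x)\cdot\nu$ vanishes, and by \eqref{eq:polar} so does that of $U$. By \eqref{eq:column}, $D^2\phi=0$ at this point, contrary to Lemma \ref{l:max}. Since $S(\MC)=0$, we conclude that
\[
S_-\le S\le S_+\ \text{ in }\overline\Omega,\qquad S_\pm=\frac{v_2^\pm}{u_1-u_2^\pm}=O(\sigma).
\]

On the shock it follows that $f'=O(\sigma)$, $f=-Z+O(\sigma)$, $\nu=(1,0)+O(\sigma)$ and $d=u_1+Z+O(\sigma)$. Hence $U=O(\sigma)$ there by \eqref{eq:polar}. By \eqref{eq:u} and $v=S(u_1-u)$, the same bound holds in $\Omega$. Integrating from the shock gives $\phi=\bar\phi+O(\sigma)$, and the Bernoulli law gives $h=\bar h+O(\sigma)$. In summary:

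\begin{proposition}\label{p:small}
The shock is a graph $\xi=f(\eta)$, with $\Omega$ on its right and $|f+Z|+|f'|\le C_p\sigma$. The slope $f'$ is smallest at $J^-$ and largest at $J^+$. In $\overline\Omega$ we have $|U|+|\rho-\bar\rho|\le C_p\sigma$.
\end{proposition}

\subsection{Monotonicity of the Potential}

Let $n$ be either $n_+$ or $n_-$, and let $w=U\cdot n$, so that $V=n$. We claim that $w\ge0$. This holds on the sonic arcs, at $\MC$, and on the wall normal to $n$. The other wall is not normal to $n$. So by Lemma \ref{l:max}, a negative minimum of $w$ could only occur at a point $P\in\Gsh$.

Suppose that it does. Let $P'$ be a point of $\overline{\Gsh}$ at which $j(\eta)=f(\eta)-f'(\eta_P)\eta$ is smallest. By Proposition \ref{p:small}, $j'\le0$ at $J^-$ and $j'\ge0$ at $J^+$. So $j'=0$ at $P'$, even if $P'$ is an endpoint. Hence $\nu(P')=\nu(P)$. On the shock, $x\cdot\nu(P)$ is a positive multiple of $j$, so $d(P')\ge d(P)$. By \eqref{eq:polar},
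\[
w=U_1\cdot n-\hat q(d)\,\nu\cdot n\qquad\text{on }\overline{\Gsh},
\]
and $\nu\cdot n>0$. Thus $w(P')\ge w(P)$ forces $d(P')=d(P)$. This means that $P$ itself minimizes $j$, so $f''(\eta_P)\ge0$.

Let $\tau=(f',1)$. Differentiating $\phi=\phi_1$ twice along the shock gives $\phi_{\tau\tau}=(u_1-u)f''\ge0$ at $P$. By Lemma \ref{l:max}, $\nabla w=D^2\phi\,n$ is a positive multiple of the inner normal $\nu$ at $P$. So $\phi_{n\tau}=0$ and $\phi_{nn}>0$. Since $n$ and $\tau$ form a basis, $D^2\phi(P)$ is nonzero and positive semidefinite. This contradicts \eqref{eq:nondiv}, and the claim is proved.

Every zero of $w$ is now a minimum. On the wall normal to $n$, Lemma \ref{l:max} therefore gives $\phi_{nn}<0$. Then $\phi_{TT}>0$ by \eqref{eq:nondiv} and \eqref{eq:wall}. A zero of $U$ in $\Omega\cup\Gw$ would be a minimum of both $U\cdot n_+$ and $U\cdot n_-$, which the lemma excludes. This gives:

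\begin{proposition}\label{p:cone}
$U\in\overline W$ throughout $\overline\Omega$, and $U\ne0$ in $\Omega\cup\Gw$. On $\Gw$ we have $\phi_{nn}<0<\phi_{TT}$.
\end{proposition}

\subsection{The Sign of the Rankine--Hugoniot Function}

Consider
\[
G=\tfrac12(\rho+\rho_1)|U-U_1|^2-(\rho-\rho_1)(h-h_1).
\]
By \eqref{eq:qd}, $G=0$ on $\Gsh$ and in the States(II$_\pm$), and hence on $\Gso$. For this function,
\[
V=(\rho+\rho_1)(U-U_1)-G_h\,p .
\]
Using $d\rho/dh=\rho/c^2$, Proposition \ref{p:small} and \eqref{eq:normal}, we find
\[
-G_h=\frac{\rho}{c^2}\Big(h-h_1-\frac{|U-U_1|^2}2\Big)+\rho-\rho_1=\frac{\bar\rho u_1Z}{\bar c^2}+\frac{\rho_1u_1}{Z}+O(\sigma).
\]
The first component of $p$ is at most $Z+C_p\sigma$. So the first component of $V$ is at most
\[
-\bar\rho u_1\big(1-Z^2/\bar c^2\big)+C_p\sigma<0 .
\]
By Lemma \ref{l:max}, $G$ has no minimum in $\Omega$.

On $\Gw$, \eqref{eq:wall} and Proposition \ref{p:cone} show that the outer normal derivative is
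\[
G_n=\phi_{nn}\,V\cdot n=-\phi_{nn}(\rho+\rho_1)\,U_1\cdot n>0,
\]
so there is no minimum on $\Gw$. At the corner, $V$ tends to $-(\rho+\rho_1)U_1$, and $U_1\cdot T_+>0$. Hence $G_T=\phi_{TT}\,V\cdot T_+<0$ on $\Gw^+$ near $\MC$, so $\MC$ is not a minimum either. The minimum is therefore attained on the shock or on a sonic arc, and we obtain:

\begin{proposition}\label{p:G}
$G\ge0$ in $\overline\Omega$.
\end{proposition}

\section{Comparison near the Sonic Circles}\label{sec:sonic}

In this section we extend the solution, reflect it, and compare the two functions wherever one of them is in a State(II).

\subsection{Extension and Reflection}

Let $L=2\bar c$. Extend $f$ to $[-L,L]$ along the two straight shocks, and put
\[
\Lambda=\{|\eta|<L,\ f(\eta)<\xi<g(\eta)\}.
\]
This region is swept out by the curves
\begin{equation}\label{eq:curves}
\xi=(1-t)f(\eta)+t\,g(\eta),\qquad 0<t<1,
\end{equation}
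along which $|d\xi/d\eta|\le C_p\sigma$ and $|\xi|\le Z+C_p\sigma$. On each curve, $|x-U_2^+|$ is less than $c^{\omega_+}$ for $0\le\eta\le Y/2$. For $\eta\ge Y/2$ it increases at a rate at least $1/C_p$, and it exceeds $c^{\omega_+}$ at $\eta=L$. The lower half is similar. So the sonic arcs cut $\Lambda$ into $\Omega$ and two outer pieces. Moreover, a point of $\Lambda$ with $\pm\eta\ge0$ lies in $\Omega$ exactly when $|x-U_2^\pm|<c^{\omega_\pm}$.

Extend $\phi$ by $\phi_2^\pm$ on the outer pieces and by $\phi_1$ on $\{\xi\le f(\eta)\}$. The extension is Lipschitz, and it is $C^1$ in $\Lambda$. The normal component of $\rho p$ is continuous across the shock and the sonic arcs, so \eqref{eq:div} holds in the sense of distributions. By Section \ref{sec:basic},
\begin{equation}\label{eq:all}
|U|\le C_p\sigma,\quad U\in\overline W,\quad \rho>\rho_1,\quad G\ge0,\quad \phi<\phi_1\qquad\text{in }\Lambda .
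\end{equation}
The last inequality holds because $u<u_1$, and $\phi=\phi_1$ on the graph of $f$.

Put $\tilde\phi(\xi,\eta)=\phi(\xi,-\eta)$, and let $\tilde\varphi,\tilde p,\tilde\rho$ be the quantities associated with $\tilde\phi$. Let $\tilde\Omega$ and $\tilde\Lambda$ be the reflected domains. The reflection preserves \eqref{eq:div} and $\phi_1$, and it takes $\phi_2^-$ to $\phi^{\omega_-}$. Since $\omega_-<\omega_+$, both $\phi$ and $\tilde\phi$ are defined on the closure of
\[
\MD=\{0<\eta<L,\ \xi<\eta\tan\omega_-\}.
\]

\subsection{Comparison of State(II$_+$) and State(II$_-$)}

Integrating \eqref{eq:domega} from $\omega_-$ to $\omega_+$ gives
\begin{equation}\label{eq:gap}
\phi^{\omega_+}-\phi^{\omega_-}\ge(m_0Y-C_p\sigma)\,\delta>0\qquad\text{for }|\xi|\le L,\ \ Y/2\le\eta\le L .
\end{equation}
On the line $\eta=L$ we have $\phi=\min\{\phi_1,\phi^{\omega_+}\}$ and $\tilde\phi=\min\{\phi_1,\phi^{\omega_-}\}$, and both equal $\phi_1$ for $\xi\le-L$. So $\phi\ge\tilde\phi$ on the top side of $\MD$.

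Now let $x\in\MD\cap\Lambda\cap\tilde\Lambda$ lie outside $\Omega\cap\tilde\Omega$. Then at least one of the two numbers
\[
\ell_\pm=c^{\omega_\pm}-|x-U^{\omega_\pm}|
\]
is nonpositive. They differ by at most $C_p\delta$, so both are at most $C_p\delta$. In particular $|x|\ge\bar c-C_p\sigma$, and so $\eta\ge Y/2$.

Moving up from $x$ along the curve \eqref{eq:curves} through it, we reach State(II$_+$) within a distance $C_p\delta$, unless $x$ is already there. On the way, $|\nabla(\phi-\phi^{\omega_+})|\le C_p\sigma$. Hence $|\phi-\phi^{\omega_+}|\le C_p\sigma\delta$ at $x$. The same argument in $\tilde\Lambda$ gives $|\tilde\phi-\phi^{\omega_-}|\le C_p\sigma\delta$ at $x$. By \eqref{eq:gap}, $\phi(x)>\tilde\phi(x)$ for small $\sigma$. We have shown:

\begin{proposition}\label{p:sonic}
$\phi\ge\tilde\phi$ on the top side of $\MD$, and on $(\MD\cap\Lambda\cap\tilde\Lambda)\setminus(\Omega\cap\tilde\Omega)$.
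\end{proposition}

\section{The Anti-Symmetric Inequality}\label{sec:anti}

We now prove that $\phi\ge\tilde\phi$ in all of $\MD$, and then show that this is incompatible with the behavior at the corner.

\subsection{Integral Comparison}

Let $k=\max\{\tilde\phi-\phi,0\}$ on $\overline\MD$. This Lipschitz function vanishes for $\eta=0$, for $\eta=L$ and for $\xi\le-L$. The rest of $\partial\MD$ is the reflected lower wall $\Gamma=\{\xi=\eta\tan\omega_-,\ 0<\eta<L\}$. It lies in $\Lambda$ and has outer normal $\tilde n=(\cos\omega_-,-\sin\omega_-)$.

On $\Gamma$ we have $\tilde p\cdot\tilde n=0$ by the slip condition, and $p\cdot\tilde n=U\cdot\tilde n$. The latter is nonnegative. Indeed, $U$ lies in the cone $\overline W$ spanned by $T_+$ and $T_-$, and
\[
T_+\cdot\tilde n=\sin2\delta\ge0,\qquad T_-\cdot\tilde n=\sin2\omega_-\ge0 .
\]
Test the difference of the equations \eqref{eq:div} for $\tilde\phi$ and $\phi$ with $k^2$. This gives
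\begin{equation}\label{eq:identity}
\int_\MD2k\,Q=-\int_\Gamma\rho\,(U\cdot\tilde n)\,k^2\le0,\qquad Q:=(\tilde\rho\tilde p-\rho p)\cdot\nabla k-(\tilde\rho-\rho)k .
\end{equation}

We claim that $Q>0$ almost everywhere on $\{k>0\}$. At a point of this set, $\phi<\tilde\phi\le\phi_1$, so the point lies in $\Lambda$. By Proposition \ref{p:sonic}, only two cases remain.

1) \emph{The point lies in $\Omega\cap\tilde\Omega$.} The condition $|p|<c$ is equivalent to
\[
\tfrac{\gamma+1}2|p|^2<(\gamma-1)(h_0-\varphi),
\]
which defines a convex set of pairs $(\varphi,p)$. It therefore holds along the segment $(\varphi_t,p_t)=(\varphi+tk,\ p+t\nabla k)$, $0\le t\le1$. Define $\rho_t$ and $c_t$ on this segment by the Bernoulli law. Then $d\rho_t/dt=-\rho_t(k+p_t\cdot\nabla k)/c_t^2$, and so
\[
Q=\int_0^1\rho_t\Big(|\nabla k|^2-\frac{(p_t\cdot\nabla k)^2}{c_t^2}+\frac{k^2}{c_t^2}\Big)\,dt>0 .
\]

2) \emph{The point lies outside $\tilde\Lambda$.} Ignoring the reflected shock, which has measure zero, $\tilde\phi$ is in State(I) there. Thus $\nabla k=p_1-p=U_1-U$, and the Bernoulli law gives $\frac12(|p_1|^2-|p|^2)=h-h_1-k$. By \eqref{eq:all},
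\begin{align*}
Q&=\frac{\rho+\rho_1}2|p_1-p|^2-\frac{\rho-\rho_1}2\big(|p_1|^2-|p|^2\big)+(\rho-\rho_1)k\\
&=G+2(\rho-\rho_1)k>0 .
\end{align*}

The claim and \eqref{eq:identity} force $k\equiv0$. Letting $\eta\downarrow0$ in $(\phi-\tilde\phi)/\eta\ge0$, we arrive at:

\begin{proposition}\label{p:order}
$\phi(\xi,\eta)\ge\phi(\xi,-\eta)$ in $\MD$. In particular, $v\ge0$ on $\Omega\cap\{\eta=0\}$.
\end{proposition}

\subsection{Contradiction}

All conditions on the size of $\sigma$ have now been imposed. They involve only $\rho_0,\rho_1,u_1,\gamma$, and they define $\epsilon_T$.

Let $\theta_\pm=\pm(\pi/2-\omega_\pm)$ be the polar angles of $T_\pm$. Near $\MC$, the domain $\Omega$ is the sector $\theta_+<\theta<\theta_-+2\pi$. By Proposition \ref{p:cone}, the flow angle
\[
\vartheta=\arg U\in[\theta_-,\theta_+]
\]
is a $C^2$ function on $\Omega\cup\Gw$, and it equals $\theta_\pm$ on $\Gw^\pm$. The harmonic function
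\[
\vartheta_0=-\delta-\frac{\pi-2\sigma}{\pi+2\sigma}\,(\theta-\pi+\delta)
\]
has the same values on the walls, and $|\nabla\vartheta_0|\le1/r$. On the ray $\theta=\pi$ we have $\vartheta_0\le-\delta$, while $\vartheta\ge0$ by Proposition \ref{p:order}. So $z=\vartheta-\vartheta_0$ satisfies
\begin{equation}\label{eq:z}
|z|\le\pi,\qquad z=0\ \text{ on }\Gw,\qquad z\ge\delta\ \text{ on }\{\theta=\pi\}.
\end{equation}

It remains to find an equation for $z$. We have
\[
\nabla\vartheta=\frac{D^2\phi\,U^\perp}{|U|^2},\qquad \nabla\log|U|=\frac{D^2\phi\,U}{|U|^2}.
\]
Every symmetric $2\times2$ matrix $M$ satisfies $MU^\perp+(MU)^\perp=(\operatorname{tr}M)\,U^\perp$. Hence
\[
\nabla\vartheta+(\nabla\log|U|)^\perp=E:=\frac{\Delta\phi\,U^\perp}{|U|^2}.
\]
Taking the divergence and using $\Delta\vartheta_0=0$, we get $\dv(\nabla z-E)=0$.

At $\MC$ we have $p\to0$ by Proposition \ref{p:corner}, while $c>c_1$. So \eqref{eq:nondiv} and \eqref{eq:column} give, near $\MC$,
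\[
|E|=\frac{|\Delta\phi|}{|U|}\le\frac{|p|^2}{c^2}\,\frac{|D^2\phi|}{|U|}\le C|p|^2|\nabla\vartheta|\le C|p|^2\Big(|\nabla z|+\frac1r\Big).
\]
The factor $C|p|^2$ is as small as we please on $\{r<r_0\}$ once $r_0$ is small. Thus \eqref{eq:z} contradicts Lemma \ref{l:corner} below, and Theorem \ref{main} is proved. \qed

\appendix
\section{A Linear Estimate near a Corner}

\begin{lemma}\label{l:corner}
Let $\mathcal S$ be a sector of radius $r_0$ and angle less than $2\pi$. Let $\delta>0$ and $0<\epsilon\le\frac12(1+2\pi/\delta)^{-1}$. Suppose that $z$ is $C^2$ and $E$ is $C^1$ on $\overline{\mathcal S}$ minus the vertex, that $z$ vanishes on both straight sides, and that
\[
\dv(\nabla z-E)=0,\qquad |z|\le\pi,\qquad |E|\le\epsilon\big(|\nabla z|+1/r\big).
\]
Then $z\ge\delta$ cannot hold along a whole radius of $\mathcal S$.
\end{lemma}

\begin{proof}
Suppose that it does. Put $\alpha=\|\zeta_s\nabla z\|$, $\beta=\|\nabla\zeta_s\|$ and $R=\|\zeta_s/r\|$, with norms taken over $\mathcal S$. On each circular arc $z$ rises from $0$ to at least $\delta$, so
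\[
\delta^2\le2\pi r^2\int|\nabla z|^2\,d\theta .
\]
Multiplying by $\zeta_s^2/r$ and integrating in $r$ gives $R\le2\pi\alpha/\delta$. Hence $\epsilon(\alpha+R)\le\alpha/2$.

Now test the equation with $\zeta_s^2z$, which vanishes on $\partial\mathcal S$:
\begin{align*}
\alpha^2&=\int_{\mathcal S}\Big(E\cdot(\zeta_s^2\nabla z+2\zeta_sz\nabla\zeta_s)-2\zeta_sz\,\nabla z\cdot\nabla\zeta_s\Big)\\
&\le\epsilon(\alpha+R)(\alpha+2\pi\beta)+2\pi\alpha\beta\le\tfrac12\alpha^2+3\pi\alpha\beta .
\end{align*}
Therefore $\alpha\le6\pi\beta$, and $R\le12\pi^2\beta/\delta$. As $s\to0$, however, $\beta$ stays bounded while $R^2$ grows like $\log(1/s)$. This is a contradiction.
\end{proof}

\end{document}
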